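\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}
\newcommand{\spo}{\mathfrak{spo}(2n|m)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

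\begin{document}

\title{Joseph-like ideals for $\osp$ as annihilators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier, Somberg and Sou\v{c}ek introduced two Joseph-like ideals in the enveloping algebra of $\osp$. They identified them with the annihilators of the superharmonic polynomials on $\mR^{m-2|2n}$ and of the super metaplectic representation, and characterized them in the manner of Garfinkle. We give a short, self-contained proof of these results. Its main point is that the highest root vector is not a zero divisor modulo the quadratic relations. The argument does not depend on the superdimension, so it also removes the hypothesis $m-2n>2$ from the theorems on the first ideal.
\end{abstract}

\noindent\textbf{MSC 2020:} 17B35, 17B10, 16S32

\noindent\textbf{Keywords:} Joseph ideal, orthosymplectic superalgebra, superharmonic polynomials, metaplectic representation, Cartan product

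\tableofcontents

\section{Introduction}

For a complex simple Lie algebra not of type A, the Joseph ideal is the completely prime primitive ideal attached to the minimal nilpotent orbit \cite{J2}. Garfinkle \cite{Ga} characterized it by the quadratic part of its associated graded ideal. It is also the only member of infinite codimension in a one-parameter family of quadratic ideals, see \cite{BJ,ESS}. For $\mathfrak{so}(m)$ it is the annihilator of the harmonic functions on $\mR^{m-2}$, see \cite{Ea}, and for $\mathfrak{sp}(2n)$ that of the metaplectic representation.

In \cite{CSS} this picture was extended to $\mg=\osp\cong\spo$. There are now two Cartan products and hence two families of ideals, the first defined for $m-2n\notin\{1,2\}$. Each family has one member of infinite codimension, denoted by $\fJ^1$ and $\fJ^2$. The main results of \cite{CSS} say that $\fJ^2$ is the annihilator of the super metaplectic representation, and that $\fJ^1$ annihilates the superharmonic polynomials and is their full annihilator if $m-2n>2$. Garfinkle's characterization is proved for $\fJ^2$, and for $\fJ^1$ under the same inequality.

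The proof in \cite{CSS} decomposes $\mg\otimes\mg$ by listing its highest weight vectors. It then shows that all higher Cartan powers of $\mg$ are irreducible direct summands, using contravariant forms, complete reducibility of tensor modules for $\mathfrak{gl}(m|2n)$ and a comparison of Casimir eigenvalues. The critical parameters are obtained by reducing two special tensors with six indices. A similar route is taken for $\mathfrak{sl}(m|n)$ in \cite{BC}. The Casimir eigenvalues are the source of the condition $m-2n>2$, and the remaining dimensions are recorded as open in \cite{CSS,BF}.

We need none of these steps. Let $X$ be the highest root vector. Modulo the quadratic relations, a power of $X$ multiplies any polynomial on $\mg^*$ into the symmetric algebra of a Heisenberg algebra with one grading element added. There the adjoint action is given by partial derivatives, so any nonzero element can be differentiated to a power of $X$. Since $X$ is not a zero divisor, nothing is lost in the multiplication. This shows that any additional relation forces finite codimension, for both ideals at once and for all values of $m-2n$. The critical parameters take a few lines each.

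Several ingredients have classical models. Inverting $X$ to reach a Heisenberg algebra is Joseph's idea \cite{J1,J2}; for the commutative version see also \cite{BMR}. The map $\psi$ in Lemma \ref{regular} comes from the description of the minimal orbit of $\mathfrak{so}(m)$ as a reduction by $SL(2)$, see e.g.\ \cite{Mi}. The map $\pi$ used there is a Young symmetrizer, and the use of coprime leading monomials is standard for Gr\"obner bases. That the orthogonal relations fix the Casimir operator is familiar from higher spin theory \cite{IS}, and the symplectic parameter was already computed inside a small subalgebra in \cite{BJ}. The two representations are those of \cite{CSS,Co}, and the deduction of Theorem \ref{garfinkle} follows the pattern of \cite{CSS}. No result of these papers is assumed.

The article is organized as follows. Section \ref{prel} fixes the notation and defines the ideals by explicit generators. Section \ref{key} contains the argument outlined above. In Section \ref{cartan} we check that our ideals are those of \cite{CSS} and prepare Garfinkle's characterization. Sections \ref{ospsec} and \ref{sposec} treat the critical parameters and the representations. The main results are Theorem \ref{main1} and Theorem \ref{main2}.

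\section{Preliminaries and conventions}\label{prel}

Let $V=\mC^{m|2n}$ carry a non-degenerate even supersymmetric form $g$, and put $M=m-2n$. As in \cite{CSS} we assume $m>4$ and $n>1$. The Lie superalgebra $\mg=\mathfrak{osp}(V)$ is simple, with even part $\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$. Symmetric and exterior powers are taken in the super sense. Ideals in $\cU(\mg)$ are two-sided. They are stable under $SO(m)\times Sp(2n)$, so they are $\mathbb{Z}_2$-graded. For such an ideal $\fK$, the associated graded ideal $\gr\fK\subset S(\mg)$ is a $\mg$-submodule with the same codimension as $\fK$.

The letters $a,b,c,d,e$ are abstract indices, and the sign rule is understood. Thus $g_{ac}L_{bd}$ stands for a linear map on $V^{\otimes4}$, whose arguments are first put in the displayed order by the signed permutation. A repeated upper and lower index denotes insertion of the tensor inverse to $g$. The rules of calculation are then those of ordinary tensors in dimension $M$:
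\[
g_{ab}=g_{ba},\qquad g_{ac}T^c=T_a,\qquad g_c{}^c=M.
\]
Signs appear only when odd vectors are substituted for free indices.

We identify $\Lambda^2V$ with $\mg$ through the endomorphisms $L_{ab}\colon c\mapsto a\,g_{bc}-b\,g_{ac}$. The bracket and the non-degenerate invariant form $\langle A,B\rangle=\str(AB)$ are
\begin{align}
[L_{ab},L_{cd}]&=g_{bc}L_{ad}-g_{ac}L_{bd}-g_{bd}L_{ac}+g_{ad}L_{bc},\label{bracket}\\
\langle L_{ab},L_{cd}\rangle&=2(g_{bc}g_{ad}-g_{ac}g_{bd}).\label{form}
\end{align}
Define $\mg$-module morphisms $\sigma\colon S^2\mg\to\cU(\mg)$ and $\kappa\colon S^2\mg\to\mC$ by
\[
\sigma(AB)=AB-\tfrac12[A,B],\qquad \kappa(AB)=\langle A,B\rangle .
\]

\begin{definition}\label{ideals}
Let $E_1\subset S^2\mg$ be spanned by the values of
\[
P_{abcd}=L_{ab}L_{cd}+L_{bc}L_{ad}+L_{ca}L_{bd}\qquad\text{and}\qquad Q_{ab}=L_{ac}L^c{}_b,
\]
and let $E_2\subset S^2\mg$ be spanned by the values of $L_{ab}L_{cd}+L_{ac}L_{bd}$. For $i=1,2$ and $\lambda\in\mC$, the ideal $\fJ^i_\lambda\subset\cU(\mg)$ is generated by the elements $\sigma(f)-\lambda\kappa(f)$ with $f\in E_i$.
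\end{definition}

The tensor $P$ is totally skew and $Q$ is symmetric. Each $E_i$ is a submodule, and $E_i\subset\gr\fJ^i_\lambda$. We write $(E_i)$ for the ideal it generates in $S(\mg)$.

Choose even vectors $u,u',v,v',w$ and odd vectors $p,p'$ with
\[
g(u,u')=g(v,v')=g(w,w)=g(p,p')=1,
\]
all other pairs being orthogonal. The two cases are described by
\[
\begin{array}{llll}
i=1:& X_1=L_{uv},& V^+=\mC u\oplus\mC v,& V^-=\mC u'\oplus\mC v',\\
i=2:& X_2=L_{pp},& V^+=\mC p,& V^-=\mC p'.
\end{array}
\]
In the notation of \cite{CSS}, $X_1$ and $X_2$ are the highest root vectors, of roots $\epsilon_1+\epsilon_2$ and $2\delta_1$, for the two positive systems. We drop the index $i$ in statements that hold in both cases.

Let $V^0=(V^+\oplus V^-)^\perp$, and let $H\in\mg$ act by $\pm1$ on $V^\pm$ and by $0$ on $V^0$. So $H=L_{uu'}+L_{vv'}$ if $i=1$, and $H$ is a multiple of $L_{pp'}$ if $i=2$. By a \emph{weight} we mean an eigenvalue of $\ad H$. The weights give a grading $\mg=\mg(-2)\oplus\dots\oplus\mg(2)$, with $\mg(2)=\mC X$ and $\mg(1)=V^+\wedge V^0$. We put
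\[
\mn=\mg(1)\oplus\mC X,\qquad \mb=\mC H\oplus\mn .
\]
By \eqref{bracket}, the bracket $\mg(1)\times\mg(1)\to\mC X$ is non-degenerate. Hence $\mn$ is a Heisenberg superalgebra with centre $\mC X$.

\section{The quadratic relations and the highest root vector}\label{key}

In this section $M$ is arbitrary. Our aim is the following statement.

\begin{theorem}\label{socle}
If $f\in S^k\mg$ does not belong to $(E)$, then $X^k\in\cU(\mn)\cdot f+(E)$, where $\cU(\mn)$ acts by the adjoint action.
\end{theorem}

Its proof takes three lemmas.

\begin{lemma}\label{heis}
The $\mn$-invariants in $S(\mb)$ are the polynomials in $X$.
\end{lemma}
\begin{proof}
On $S(\mb)$ we have $\ad X=-2X\,\partial/\partial H$, so an invariant lies in $S(\mn)$. On $S(\mn)$, the elements of $\mg(1)$ act as $X$ times the partial derivatives in the variables from $\mg(1)$. All these derivatives occur, since the bracket is non-degenerate.
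\end{proof}

\begin{lemma}\label{clear}
We have $X^3\mg\subset S(\mb)+(E)$.
\end{lemma}
\begin{proof}
If $i=2$, then $XL_{ab}\equiv\pm L_{pa}L_{pb}$ modulo $E_2$, and $L_{pa}\in\mb$ for every $a$.

If $i=1$, then modulo $S^2\mg(1)$,
\[
Q_{uu}\equiv-2XL_{uv'},\qquad Q_{vv}\equiv2XL_{vu'},\qquad Q_{uv}\equiv X(L_{uu'}-L_{vv'}).
\]
Since $L_{uu'}+L_{vv'}=H$, it follows that $XL_{ua}$ and $XL_{va}$ lie in $S(\mb)+(E_1)$ for every $a$. Finally, $P_{uvab}\in E_1$ gives $XL_{ab}\equiv L_{ua}L_{vb}-L_{va}L_{ub}$ modulo $E_1$. Multiply this by $X^2$.
\end{proof}

\begin{lemma}\label{regular}
The element $X$ is not a zero divisor in $S(\mg)/(E)$.
\end{lemma}
\begin{proof}
Modulo $(E_2)$, a product $L_{a_1a_2}\cdots L_{a_{2k-1}a_{2k}}$ is skew in all its indices. So $L_{ab}\mapsto a\wedge b$ identifies $S(\mg)/(E_2)$ with $\bigoplus_k\Lambda^{2k}V$. The odd vector $p$ is a polynomial variable in $\Lambda V$, so $X_2=p\wedge p$ is not a zero divisor.

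For $i=1$, let $\cP=S(V\oplus V)$ have generators $x_a,y_a$, and let $\cI$ be the ideal generated by $x_cx^c$, $y_cy^c$ and $x_cy^c$. The algebra morphism $\psi\colon S(\mg)\to\cP$ with $\psi(L_{ab})=x_ay_b-x_by_a$ sends $P_{abcd}$ to zero and $Q_{ab}$ into $\cI$. It therefore induces a morphism $S(\mg)/(E_1)\to\cP/\cI$. We show that this morphism is injective and that $\psi(X)$ is not a zero divisor in $\cP/\cI$.

Define a linear map $\pi\colon\cP\to S(\mg)/(E_1)$ by
\[
\pi(x_{c_1}\cdots x_{c_k}\,y_{d_1}\cdots y_{d_k})=\sum_{\tau\in\mathfrak{S}_k}L_{c_1d_{\tau(1)}}\cdots L_{c_kd_{\tau(k)}},
\]
and by zero on monomials whose degrees in $x$ and $y$ differ. Then $\pi(\cI)=0$, because contracting two indices produces in each term a factor $L_c{}^c=0$ or a factor $Q$. Let $F$ be a monomial of degree $k$ in both $x$ and $y$. The terms of $\pi(x_ay_bF)$ arise from those of $\pi(F)$ either by multiplying with $L_{ab}$, or by replacing one of the $k$ factors $L_{cd}$ with $L_{ad}L_{cb}$. We have $L_{ab}-L_{ba}=2L_{ab}$, and $L_{ad}L_{cb}-L_{bd}L_{ca}\equiv L_{ab}L_{cd}$ modulo $P_{abcd}$. Hence
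\[
\pi\big(\psi(L_{ab})F\big)=(k+2)\,L_{ab}\,\pi(F).
\]
By induction, $\pi\psi(f)\equiv(k+1)!\,f$ for $f\in S^k\mg$. This proves injectivity.

Complete $u,u',v,v',w$ to a homogeneous basis of $V$ by vectors orthogonal to them. Give the variables $x_{u'},y_u,y_v$ height $4$, the variables $x_w,y_w$ height $3$, the variable $x_u$ height $1$, and all others height $0$. Each of the quadrics
\begin{align*}
x_cx^c&=\underline{x_w^2}+2x_ux_{u'}+2x_vx_{v'}+\cdots,\\
y_cy^c&=\underline{y_w^2}+2y_uy_{u'}+2y_vy_{v'}+\cdots,\\
x_cy^c&=\underline{x_{u'}y_u}+x_uy_{u'}+x_vy_{v'}+x_{v'}y_v+x_wy_w+\cdots,\\
\psi(X)&=\underline{x_uy_v}-x_vy_u
\end{align*}
has a single monomial of greatest height, which is underlined; the omitted terms have height $0$. The underlined monomials involve disjoint sets of even variables. So every monomial is, in a unique way, a product of their powers and a monomial divisible by none of them. By triangularity with respect to height, $\cP$ is a free module over the polynomial ring in the four quadrics. Thus $\cP/\cI$ is free over $\mC[\psi(X)]$.
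\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}]
By Lemma \ref{clear}, $X^{3k}f$ is congruent modulo $(E)$ to some $F\in S^{4k}\mb$, and $F\ne0$ by Lemma \ref{regular}. Since $\mn$ raises weights, $\cU(\mn)\cdot F$ contains a nonzero $\mn$-invariant. By Lemma \ref{heis} there is thus a $D\in\cU(\mn)$ with $D\cdot F=X^{4k}$. As $\mn$ commutes with $X$, we get $X^{3k}(D\cdot f-X^k)\in(E)$. Lemma \ref{regular} allows us to cancel $X^{3k}$.
\end{proof}

\begin{corollary}\label{maximal}
Let $\fJ\subset\fK$ be ideals in $\cU(\mg)$ with $E\subset\gr\fJ$. If $\fK$ has infinite codimension, then $\gr\fK=(E)$ and $\fJ=\fK$.
\end{corollary}
\begin{proof}
Suppose that $\gr\fK\neq(E_i)$. By Theorem \ref{socle}, $\gr\fK$ contains a power of $X_i$. It also contains the square of the other root vector, since $X_2^2=\frac13P_{pppp}\in E_1$ and $X_1^2=-L_{uv}L_{vu}\in E_2$. Now $\gr\fK$ is stable under $SO(m)\times Sp(2n)$, and the conjugates of $X_1$ and $X_2$ span the simple Lie algebras $\mathfrak{so}(m)$ and $\mathfrak{sp}(2n)$. Odd elements have square zero. So the supercommutative algebra $S(\mg)/\gr\fK$ is generated by finitely many nilpotent elements and has finite dimension, a contradiction.

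Thus $\gr\fK=(E)\subset\gr\fJ$, which forces $\fJ=\fK$.
\end{proof}

\begin{corollary}\label{annih}
Let $\fJ$ be an ideal with $E\subset\gr\fJ$ which annihilates a module $W\neq0$. Assume that some even $A\in\mg$ acts on $W$ surjectively and locally nilpotently. Then $\fJ$ has infinite codimension and is the annihilator of every nonzero quotient of $W$.
\end{corollary}
\begin{proof}
The hypotheses pass to a nonzero quotient. If its annihilator had finite codimension, $A$ would satisfy a polynomial equation on it. Being locally nilpotent, $A$ would be nilpotent, contrary to surjectivity. So Corollary \ref{maximal} applies.
\end{proof}

\section{The Cartan product}\label{cartan}

From now on we assume $M\notin\{1,2\}$ whenever $i=1$. Define morphisms $q\colon S^2\mg\to S^2\mg$ and $\tr\colon S^2\mg\to S^2V$ by
\begin{align*}
q(L_{ab}L_{cd})&=\tfrac13P_{abcd},\\
\tr(L_{ab}L_{cd})&=g_{bc}x_ax_d-g_{ac}x_bx_d-g_{bd}x_ax_c+g_{ad}x_bx_c,
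\end{align*}
where the $x_a$ generate $S(V)$. Put $C_1=\ker q\cap\ker\tr$ and $C_2=\im q$.

\begin{lemma}\label{square}
We have $S^2\mg=C\oplus E$. The module $C$ is irreducible and contains $X^2$, and $E$ is its only invariant complement.
\end{lemma}
\begin{proof}
The map $q$ is skew-symmetrization in four indices, so it is a projection. It kills $E_2$, and $L_{ab}L_{cd}$ is totally skew modulo $E_2$. Hence $\ker q=E_2$ and $S^2\mg=C_2\oplus E_2$. Next, $q(Q_{ab})=0$ and
\[
\tr Q_{ab}=(M-2)x_ax_b+g_{ab}\,x_cx^c .
\]
The endomorphism $x_ax_b\mapsto\tr Q_{ab}$ of $S^2V$ has no eigenvalues other than $M-2$ and $2M-2$, so it is invertible. Thus the span of the $Q_{ab}$ is a complement to $C_1$ in $\ker q$, and $S^2\mg=C_1\oplus E_1$.

The vectors of weight $4$ in $S^2\mg$ are the multiples of $X^2$, and $X^2\notin E$ by Lemma \ref{regular}. So $X^2\in C$. If a submodule $N\subset S^2\mg$ is not contained in $E$, then $X^2\in N+E$ by Theorem \ref{socle}, and $X^2\in N$ by taking components of weight $4$. Therefore \emph{every submodule contains $X^2$ or lies in $E$}. In particular $E$ is the only invariant complement to $C$.

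Let $N\neq0$ be a submodule of $C$. It contains $X^2$. Since $H$ belongs to an $\mathfrak{sl}(2)$-triple, $N$ also contains the line of weight $-4$. For the non-degenerate invariant form on $S^2\mg$ induced by \eqref{form}, this line pairs non-trivially with $X^2$. So $X^2\notin N^\perp$, whence $N^\perp\subset E$ and $\dim N\geq\dim C$.
\end{proof}

Thus $C_i$ is the Cartan product $\mg\circledcirc_i\mg$ of \cite{CSS}, and $\kappa$ vanishes on it. If $A\circledcirc_iB$ denotes the projection of $AB$ onto $C_i$, then $\fJ^i_\lambda$ is generated by the elements
\[
AB-\sigma(A\circledcirc_iB)-\tfrac12[A,B]-\lambda\langle A,B\rangle,\qquad A,B\in\mg .
\]
This is the definition used in \cite{CSS}. Moreover $\kappa(E)\ne0$, so Definition \ref{ideals} shows:
\begin{equation}\label{collapse}
\text{if }\mg\subset\fJ_\lambda,\text{ then }\fJ_\lambda=\cU(\mg)\text{ for }\lambda\ne0\text{ and }\fJ_\lambda=\mg\,\cU(\mg)\text{ for }\lambda=0 .
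\end{equation}

\begin{lemma}\label{nocubic}
There is no nonzero $\mg$-module morphism $S^2\mg\to\mg$.
\end{lemma}
\begin{proof}
By duality it suffices to consider a morphism $\mg\to S^2\mg$. We use the grading with $i=2$, in which $\mg(0)=\mC H\oplus\mathfrak{osp}(V^0)$. The image $f$ of $X$ has weight $2$, so $f=XA+f'$ with $A\in\mg(0)$ and $f'\in S^2\mg(1)$. Like $X$, it is invariant under $\mathfrak{osp}(V^0)$ and $\mn$. Since $\mathfrak{osp}(V^0)$ has trivial centre, $A\in\mC H$, and so $f\in S^2\mb$. Lemma \ref{heis} makes $f$ a multiple of $X^2$, which has weight $4$. Hence $f=0$, and the morphism vanishes because $\mg$ is simple.
\end{proof}

\begin{theorem}\label{garfinkle}
Let $\fK$ be an ideal of infinite codimension in $\cU(\mg)$ such that
\begin{equation}\label{condition}
(\gr\fK\cap S^2\mg)\oplus(\mg\circledcirc_i\mg)=S^2\mg .
\end{equation}
Then $\fK=\fJ^i_\lambda$ for some $\lambda\in\mC$.
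\end{theorem}
\begin{proof}
By Lemma \ref{square}, $\gr\fK\cap S^2\mg=E$. So $\gr\fK=(E)$ by Corollary \ref{maximal}, and $\fK\cap(\mg\oplus\mC)=0$. Each $f\in E$ therefore determines unique elements $\ell(f)\in\mg$ and $\chi(f)\in\mC$ with $\sigma(f)-\ell(f)-\chi(f)\in\fK$. By uniqueness $\ell$ and $\chi$ are $\mg$-module morphisms, and we extend them by zero on $C$. Lemma \ref{nocubic} gives $\ell=0$. Since $\mg$ is simple, Schur's lemma gives $\chi=\lambda\kappa$ for some $\lambda$. Hence $\fJ^i_\lambda\subset\fK$, and equality follows from Corollary \ref{maximal}.
\end{proof}

\section{The case of $\osp$}\label{ospsec}

\subsection{The critical parameter for $\osp$}

Write $\sum_{(abc)}$ for the sum over the cyclic permutations of $a,b,c$. Equations \eqref{bracket} and \eqref{form} give
\begin{align*}
\textstyle\sum_{(abc)}[L_{ab},L_{cd}]&=2\textstyle\sum_{(abc)}L_{ab}\,g_{cd},&\kappa(P_{abcd})&=0,\\
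[L_{ac},L^c{}_b]&=(M-2)L_{ab},&\kappa(Q_{ab})&=2(M-1)g_{ab}.
\end{align*}
The defining relations of $\cU(\mg)/\fJ^1_\lambda$ are therefore
\begin{align}
&\textstyle\sum_{(abc)}L_{ab}(L_{cd}-g_{cd})=0,\label{rel1}\\
&L_{ac}L^c{}_b=\tfrac{M-2}{2}L_{ab}+2\lambda(M-1)g_{ab}.\label{rel2}
\end{align}
We set $\lambda_1=-\frac{M-4}{4(M-1)}$ and $\fJ^1=\fJ^1_{\lambda_1}$.

\begin{lemma}\label{crit1}
If $\lambda\neq\lambda_1$, then $\mg\subset\fJ^1_\lambda$.
\end{lemma}
\begin{proof}
Multiply \eqref{rel1} on the right by $L^d{}_e$. Using \eqref{rel2} and then \eqref{rel1}, we find
\[
0=\sum_{(abc)}L_{ab}\Big(\tfrac{M-4}{2}L_{ce}+2\lambda(M-1)g_{ce}\Big)=2(M-1)(\lambda-\lambda_1)\sum_{(abc)}L_{ab}\,g_{ce}.
\]
Substituting $(u,v,w,w)$ for $(a,b,c,e)$ shows that $X_1\in\fJ^1_\lambda$. Since $\mg$ is simple, the claim follows.
\end{proof}

\subsection{The representation on superharmonic polynomials}

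We recall the ambient construction of \cite[Section 5.2]{CSS}. Let $\cO=S(V)[x_u^{\pm1/2}]$, with derivations $\partial_a$ such that $\partial_a(x_b)=g_{ab}$. Then $\mg$ acts on $\cO$ by $L_{ab}=x_a\partial_b-x_b\partial_a$. This action commutes with
\[
r^2=x_cx^c,\qquad \mE=x_c\partial^c,\qquad \Delta=\partial_c\partial^c,
\]
and $[\Delta,r^2]=4\mE+2M$. Let $\cF_s$ be the part of $\cO/(r^2)$ of degree $s$, and put $\nu=2-M/2$. As $4\mE+2M$ vanishes in degree $\nu-2$, the operator $\Delta$ descends to a $\mg$-module morphism $\cF_\nu\to\cF_{\nu-2}$.

Let $V'=(\mC u\oplus\mC u')^\perp\cong\mC^{m-2|2n}$, with variables $x'$ and Laplace operator $\Delta'$. The relation $r^2=0$ eliminates $x_{u'}$. So for $2s\in\mathbb{Z}$ the map $\beta_s(F)=x_u^sF(x'/x_u)$ identifies $S(V')$ with $\cF_s$. Moreover $\Delta\beta_\nu(F)=\beta_{\nu-2}(\Delta'F)$ holds in $\cO$. In this way the space
\[
\cH=\{F\in S(V')\mid\Delta'F=0\}
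\]
of superharmonic polynomials on $\mR^{m-2|2n}$ becomes a $\mg$-module.

\begin{lemma}\label{rep1}
The ideal $\fJ^1$ annihilates $\cH$, and $L_{uw}$ acts on $\cH$ surjectively and locally nilpotently.
\end{lemma}
\begin{proof}
As operators on $\cO$ we have
\[
L_{cd}-g_{cd}=x_c\partial_d-\partial_cx_d,\qquad \textstyle\sum_{(abc)}L_{ab}\,x_c=0=\sum_{(abc)}L_{ab}\,\partial_c .
\]
This gives \eqref{rel1}. Expanding the product gives
\[
L_{ac}L^c{}_b=x_a(\mE+M-2)\partial_b+x_b\,\mE\,\partial_a+g_{ab}\,\mE-x_ax_b\Delta-r^2\partial_a\partial_b .
\]
Apply this to $\beta_\nu(F)$ with $F\in\cH$ and reduce modulo $r^2$. The last two terms disappear, and the others add up to $\frac{M-2}{2}L_{ab}+\nu g_{ab}$. Since $\nu=2\lambda_1(M-1)$, this is \eqref{rel2}.

The element $L_{uw}$ acts on $\cH$ as $\partial_w$, which is locally nilpotent. Choose an even unit vector $z\in V'$ orthogonal to $w$, so that $\Delta'-\partial_z^2$ involves only the variables other than $x_z$. A harmonic polynomial is then determined by its coefficients of $x_z^0$ and $x_z^1$, and these are arbitrary polynomials in the other variables. On such pairs $\partial_w$ is surjective.
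\end{proof}

\begin{theorem}\label{main1}
Let $\mg=\osp$ with $m-2n\notin\{1,2\}$.
\begin{enumerate}
\item The ideal $\fJ^1$ has infinite codimension. It is the annihilator of $\cH$ and of every nonzero quotient of $\cH$, in particular of the irreducible one.
\item For $\lambda\ne\lambda_1$, the ideal $\fJ^1_\lambda$ equals $\cU(\mg)$ if $\lambda\neq0$, and $\mg\,\cU(\mg)$ if $\lambda=0$.
\item The ideal $\fJ^1$ is the only ideal of infinite codimension satisfying \eqref{condition} for $i=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemma \ref{rep1} and Corollary \ref{annih}, and the second from Lemma \ref{crit1} and \eqref{collapse}. By Corollary \ref{maximal} we have $\gr\fJ^1=(E_1)$, so $\fJ^1$ satisfies \eqref{condition}. Uniqueness follows from Theorem \ref{garfinkle} and the second part.
\end{proof}

\begin{remark}
{\rm The restriction on $M$ plays no role in Corollary \ref{annih} or in the calculations of Lemma \ref{rep1}. So also for $M\in\{1,2\}$ the annihilator of $\cH$ is generated by \eqref{rel1} and \eqref{rel2}, with $2\lambda(M-1)$ replaced by $2-M/2$.}
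\end{remark}

\section{The case of $\spo$}\label{sposec}

\subsection{The critical parameter for $\spo$}

In this section $M$ is arbitrary. We set $\fJ^2=\fJ^2_{1/8}$.

\begin{lemma}\label{crit2}
If $\lambda\ne\frac18$, then $\mg\subset\fJ^2_\lambda$.
\end{lemma}
\begin{proof}
Label three orthonormal even vectors by $1,2,3$. The elements $L_{12}^2$, $L_{12}L_{23}$ and $L_{12}L_{13}$ of $S^2\mg$ lie in $E_2$. By \eqref{bracket} and \eqref{form}, the corresponding relations in $\cU(\mg)/\fJ^2_\lambda$ are
\[
L_{12}^2=-2\lambda,\qquad L_{12}L_{23}=\tfrac12L_{13},\qquad L_{12}L_{13}=-\tfrac12L_{23}.
\]
Hence $-2\lambda L_{23}=L_{12}^2L_{23}=-\frac14L_{23}$. So $L_{23}\in\fJ^2_\lambda$, and we conclude by the simplicity of $\mg$.
\end{proof}

\begin{remark}
{\rm The critical value is printed as $1/4$ in \cite{CSS}. That value corresponds to the form $\frac12\str$, whereas we use $\str$. Our value agrees with the value $-1/(16(n+1))$ found in \cite{ESS} for the Killing form of $\mathfrak{sp}(2n)$, which is $-(2n+2)\str$. The family of ideals, and hence its member of infinite codimension, does not depend on the normalization.}
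\end{remark}

\subsection{The super metaplectic representation}

Let $Cl(V)$ be the Clifford superalgebra, with relations $\gamma_a\gamma_b+\gamma_b\gamma_a=2g_{ab}$, and let $\gamma_{ab}$ and $\gamma_{abcd}$ be the skew-symmetrized products. Wick's formula reads
\[
\gamma_{ab}\gamma_{cd}=\gamma_{abcd}+(g_{bc}\gamma_{ad}-g_{ac}\gamma_{bd}-g_{bd}\gamma_{ac}+g_{ad}\gamma_{bc})+(g_{bc}g_{ad}-g_{ac}g_{bd}).
\]
Its skew part under $ab\leftrightarrow cd$ shows that $L_{ab}\mapsto\frac12\gamma_{ab}$ defines a morphism from $\cU(\mg)$ to the subalgebra $Cl^{\rm ev}(V)$ of elements of even degree. Its symmetric part says that
\begin{equation}\label{wick}
\sigma(L_{ab}L_{cd})\mapsto\tfrac14\gamma_{abcd}+\tfrac18\langle L_{ab},L_{cd}\rangle .
\end{equation}

Let $l=\lfloor m/2\rfloor$, and let $\mS_{m|2n}=\Lambda(\mC^{l|n})$. This algebra has even anticommuting generators $\theta_1,\dots,\theta_l$ and odd commuting generators $t_1,\dots,t_n$, with $\theta_jt_k=-t_k\theta_j$. The multiplications by these generators and the corresponding derivatives represent the Clifford superalgebra of $\mC^{2l|2n}$. For even $m$ this is $Cl(V)$. For odd $m$ it is $Cl(w^\perp)$, which is isomorphic to $Cl^{\rm ev}(V)$ through $\sqrt{-1}\,\gamma_a\mapsto\gamma_a\gamma_w$. In both cases $\mS_{m|2n}$ becomes a $\mg$-module, the super metaplectic representation of \cite{Co} and \cite[Section 6.2]{CSS}. For even $m$ it is the direct sum of two components, consisting of the elements of even and of odd degree.

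\begin{theorem}\label{main2}
Let $\mg=\spo$.
\begin{enumerate}
\item The ideal $\fJ^2$ has infinite codimension. It is the annihilator of $\mS_{m|2n}$ and, for even $m$, of each of its two components.
\item For $\lambda\ne\frac18$, the ideal $\fJ^2_\lambda$ equals $\cU(\mg)$ if $\lambda\neq0$, and $\mg\,\cU(\mg)$ if $\lambda=0$.
\item The ideal $\fJ^2$ is the only ideal of infinite codimension satisfying \eqref{condition} for $i=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\gamma_{abcd}+\gamma_{acbd}=0$, equation \eqref{wick} shows that $\fJ^2$ annihilates $\mS_{m|2n}$. Choose the odd vector $p$ so that $\gamma_p$ is a multiple of $\partial_{t_1}$. Then $X_2$ acts as a nonzero multiple of $\partial_{t_1}^2$, which is surjective and locally nilpotent. The two components are quotients of $\mS_{m|2n}$, so Corollary \ref{annih} gives the first part. The second part follows from Lemma \ref{crit2} and \eqref{collapse}. By Corollary \ref{maximal} we have $\gr\fJ^2=(E_2)$, so $\fJ^2$ satisfies \eqref{condition}. Uniqueness follows from Theorem \ref{garfinkle} and the second part.
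\end{proof}

\end{document}
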